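\documentclass[a4paper,10pt,british]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Qpbar}{\bar{\mathbf{Q}}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
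\newcommand{\Acris}{\mathbf{A}_{\mathrm{cris}}}
\newcommand{\Bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}

\title{\textbf{A short proof of the characterisation of perfectoid fields by universal norms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ponsinet has shown that an algebraic extension of a \(p\)-adic field has perfectoid completion as soon as the universal norms of some de Rham representation with a positive Hodge--Tate weight vanish along it.
We give a short proof of this theorem by constructing universal norms directly.
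The construction gives more: when the completion is not perfectoid, the universal norms have finite index in the exponential Bloch--Kato group of every \(p\)-adic representation.
\end{abstract}

\bigskip
\noindent{\small\textbf{Keywords:} universal norms, Bloch--Kato exponential, perfectoid fields.}\par
\noindent{\small\textbf{Mathematics Subject Classification (2020):} Primary: \texttt{11R23}. Secondary: \texttt{11S15}, \texttt{14G45}.}\par
\tableofcontents

\section{Introduction}

Fix a prime number \(p\).
This note gives a short proof of a theorem of Ponsinet~\cite{Ponsinet}, which detects perfectoid fields by means of Iwasawa cohomology.

Throughout, \(\Qp \subseteq K \subseteq L \subseteq \Qpbar\) are fields, where \(\Qpbar\) is an algebraic closure of \(\Qp\) and \(K/\Qp\) is finite.
The extension \(L/K\) is not assumed to be Galois or infinite.
We are given a \(p\)-adic representation \(V\) of \(G_K = \Gal(\Qpbar/K)\) and a \(G_K\)-stable \(\Zp\)-lattice \(T \subseteq V\).
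Hodge--Tate weights are normalised so that \(\Qp(1)\) has weight \(1\).

\subsection{Motivation}

For \(F/K\) finite, the group \(\HH^1(F,T)\) contains the Bloch--Kato subgroups \(\HH^1_e(F,T) \subseteq \HH^1_f(F,T) \subseteq \HH^1_g(F,T)\) (see \S~\ref{subsec:exponential}).
The modules of \emph{universal norms} are their limits under corestriction,
\[
	\HH^1_{\Iw,\ast}(K,L,T) = \varprojlim_F \HH^1_\ast(F,T), \qquad \ast \in \{e,f,g\},
\]
taken over the finite subextensions \(F/K\) of \(L/K\).

Coates and Greenberg~\cite{CoatesGreenberg} found that the universal norms of an abelian variety depend on whether \(L\) is deeply ramified, that is, on whether the completion \(\hat{L}\) is perfectoid in the sense of Scholze~\cite{Scholze}.
They obtained in this way a criterion for deep ramification, which Bondarko~\cite{Bondarko} extended to formal groups and Ponsinet~\cite{Ponsinet} to de Rham representations.

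Ponsinet's proof, the only one we know in this generality, takes place in the continuous cohomology of \(G_L\).
It equips the cohomology groups with a topology, computes those of \(\Cp(i)\) and of the subquotients of \(\BdR\) following Tate and Iovita--Zaharescu~\cite{IovitaZaharescu}, and then uses duality, a density argument and Hyodo's dimension counts to reach a contradiction.
We shall see that the universal norms can instead be written down.

\subsection{Main result}

We prove the following statement, which is~\cite[Theorem~1.2.1]{Ponsinet}.

\begin{theorem}[Ponsinet] \label{theorem:main}
Suppose that \(V\) is de Rham and has at least one Hodge--Tate weight \(>0\).
Then \(\HH^1_{\Iw,g}(K,L,T) = 0\) implies that \(\hat{L}\) is perfectoid.
\end{theorem}

We deduce it from a more precise result, which needs no hypothesis on \(V\).

\begin{theorem} \label{theorem:index}
Suppose that \(\hat{L}\) is not perfectoid.
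For every finite subextension \(F/K\) of \(L/K\), the projection
\[
	\HH^1_{\Iw,e}(K,L,T) \rightarrow \HH^1_e(F,T)
\]
has finite cokernel.
\end{theorem}

\subsection{Outline of the proof}

Suppose that \(\hat{L}\) is not perfectoid.
Differentiating one polynomial identity shows that the differents of the finite extensions of \(\Qp\) inside \(L\) are bounded (Proposition~\ref{proposition:different}).
This has two consequences.
\begin{itemize}
	\item Along a tower \(F = F_1 \subseteq F_2 \subseteq \cdots\) exhausting \(L\), there are trace-compatible integers \(a_i \in \Oc_{F_i}\) with \(a_1\) a power of \(p\) (Corollary~\ref{corollary:traces}).
	\item The ring \(\Oc_L\) is bounded in \(\BdR^+/\Fil^n \BdR\) for every \(n\) (Proposition~\ref{proposition:bounded}).
\end{itemize}
For a tangent vector \(d\) of \(V\) over \(F\), consider the Bloch--Kato exponentials \(\exp_{F_i}(a_i d)\).
They are compatible under corestriction by the first point, and they have a common denominator by the second.
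Clearing it gives a universal norm.

\begin{remark}
The three preliminary statements are known in substance; we prove each of them in a few lines.
The relations between the different, traces and deep ramification are due to Coates and Greenberg~\cite[\S~2]{CoatesGreenberg}, who applied them to formal groups.
The relation with Frobenius is in Gabber and Ramero~\cite[\S~6.6]{GabberRamero}, and our proof of Proposition~\ref{proposition:different} is the argument by Kähler differentials written in coordinates.
Colmez has described the size of algebraic numbers in \(\BdR^+\) in terms of differentials~\cite{Colmez2012} and of conductors~\cite{Colmez2008}, more precisely than we need, and Iovita and Zaharescu~\cite{IovitaZaharescu} have determined \((\BdR^+)^{G_L}\) when \(L\) is not deeply ramified.

In unramified towers, trace-compatible integers are used by Loeffler and Zerbes~\cite{LoefflerZerbes}, following Yager, and uniform bounds on the Bloch--Kato logarithm appear in Wan~\cite[\S~2.4]{Wan}.
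The continuity of the exponential over a non-perfectoid \(\hat{L}\) occurs in the proof of~\cite[Proposition~4.4.1]{Ponsinet}, where it rests on the cohomology of the period rings.
Our contribution is the direct route from the bound on the different to Theorems~\ref{theorem:index} and~\ref{theorem:main}.
\end{remark}

\subsection{Organisation of the article}

Section~\ref{sec:fields} contains the three preliminary statements, and section~\ref{sec:norms} the proofs of the two theorems.
Besides textbook facts on local fields, Galois cohomology and Fontaine's rings, these proofs quote the fundamental exact sequence, the open mapping theorem and, for the case where \(L/K\) is finite, the Bloch--Kato formula for \(\dim \HH^1_f\).
They use no theorem about perfectoid or deeply ramified fields, and no result from~\cite{Ponsinet}.

\subsection{Notation}

Algebraic extensions of \(\Qp\) are taken inside \(\Qpbar\), whose completion is \(\Cp\).
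The valuation \(v\) of \(\Cp\) satisfies \(v(p)=1\), and \(\Oc_k\) is the valuation ring of a subfield \(k\).
For \(F/\Qp\) finite, \(F_0\) is the maximal unramified subextension and \(\df_F \subseteq \Oc_F\) is the different over \(\Qp\).
Cohomology is continuous cohomology.
A \emph{lattice} in a \(\Qp\)-Banach space is an open and bounded \(\Zp\)-submodule.

\section{Non-perfectoid fields and \texorpdfstring{\(p\)}{p}-adic period rings}
\label{sec:fields}

\subsection{The different}

Let \(F/\Qp\) be finite, with uniformiser \(\pi\), and let \(E \in \Oc_{F_0}[X]\) be the minimal polynomial of \(\pi\) over \(F_0\), of degree \(e\).
By~\cite[I \S~6 and III \S~6]{Serre},
\begin{equation} \label{eq:monogenic}
	\Oc_F = \bigoplus_{i=0}^{e-1} \Oc_{F_0}\,\pi^i
	\qquad \text{and} \qquad
	\df_F = E'(\pi)\,\Oc_F.
\end{equation}

By definition~\cite[\S~3]{Scholze}, the field \(\hat{L}\) is \emph{perfectoid} when its valuation is non-discrete and every element of \(\Oc_{\hat{L}}/p = \Oc_L/p\) is a \(p\)-th power.

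\begin{proposition} \label{proposition:different}
If \(\hat{L}\) is not perfectoid, then there is an integer \(c \geq 0\) such that
\begin{equation} \label{eq:c}
	p^c \in \df_F \quad \text{for every finite extension \(F\) of \(\Qp\) inside \(L\)}.
\end{equation}
\end{proposition}
\begin{proof}
If \(L/\Qp\) is unramified, take \(c=0\).
Otherwise some \(x \in \Oc_L\) is not a \(p\)-th power modulo \(p\).
This holds by definition if the valuation of \(L\) is non-discrete.
If it is discrete, take for \(x\) a uniformiser: since \(v(x)<1\), a congruence \(x \equiv y^p \bmod p\) would force \(v(y) = v(x)/p\), which is impossible.

Let \(P \in \Zp[X]\) be the minimal polynomial of \(x\), so that \(P'(x) \neq 0\).
We show that any integer \(c \geq 1 + v(P'(x))\) satisfies~\eqref{eq:c}.
As \(\df_F\) divides \(\df_{F(x)}\), we may assume that \(x \in F\).
Using~\eqref{eq:monogenic}, write \(x = f(\pi)\) with \(f = \sum_{i<e} w_i X^i \in \Oc_{F_0}[X]\).

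The element \(f'(\pi) = \sum_{0<i<e} i w_i \pi^{i-1}\) is not in \(p\Oc_F\).
Indeed, \(p\) would otherwise divide \(w_i\) for all \(i\) prime to \(p\), and \(x \equiv \sum_j w_{pj}\pi^{pj}\) would be a \(p\)-th power modulo \(p\), the field \(\Oc_{F_0}/p\) being perfect.

Since \(P \circ f\) vanishes at \(\pi\), we have \(P \circ f = EQ\) with \(Q \in \Oc_{F_0}[X]\).
Differentiating at \(\pi\) gives
\[
	P'(x) f'(\pi) = E'(\pi) Q(\pi),
\]
whence \(v(E'(\pi)) \leq v(P'(x)) + v(f'(\pi)) < v(P'(x)) + 1 \leq c\).
\end{proof}

\begin{corollary} \label{corollary:traces}
Suppose that~\eqref{eq:c} holds, and let \(F_1 \subseteq F_2 \subseteq \cdots\) be finite extensions of \(\Qp\) inside \(L\).
There are elements \(a_i \in \Oc_{F_i}\) such that \(a_1 = p^c\) and \(\Tr_{F_{i+1}/F_i}(a_{i+1}) = a_i\) for all \(i \geq 1\).
\end{corollary}
\begin{proof}
The trace form identifies \(\df_{F_i}^{-1}\) with \(\Hom_{\Zp}(\Oc_{F_i},\Zp)\), and it identifies \(\Tr_{F_{i+1}/F_i} \colon \df_{F_{i+1}}^{-1} \rightarrow \df_{F_i}^{-1}\) with the restriction of linear forms.
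This map is surjective, because \(\Oc_{F_i}\) is a direct summand of the \(\Zp\)-module \(\Oc_{F_{i+1}}\).
Lift \(1 \in \df_{F_1}^{-1}\) step by step along the tower, and multiply the lifts by \(p^c\).
\end{proof}

\subsection{\texorpdfstring{\(p\)}{p}-adic period rings}

We collect what we need about Fontaine's rings~\cite{FontaineII}.

The ring \(\Ainf = W(\Oc_{\Cp}^\flat)\) has a surjection \(\theta \colon \Ainf \rightarrow \Oc_{\Cp}\) whose kernel is a principal ideal \(\xi\Ainf\).
It is a subring of the discrete valuation ring \(\BdR^+ = \varprojlim_n \Ainf[1/p]/\xi^n\), whose fraction field is \(\BdR\).
Both \(\xi\) and the period \(t\) of the cyclotomic character are uniformisers, and we abbreviate \(\Fil^n = t^n\BdR^+\).
There is a unique embedding \(\Qpbar \subseteq \BdR^+\) of \(\Qp\)-algebras compatible with \(\theta\).
It is Galois equivariant, and it sends \(\Oc_{F_0}\) into \(\Ainf\) for every finite \(F/\Qp\).

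The ring \(\Be = \Bcris^{\varphi=1}\) sits in the fundamental exact sequence
\begin{equation} \label{eq:fundamental}
	0 \rightarrow \Qp \rightarrow \Be \rightarrow \BdR/\BdR^+ \rightarrow 0.
\end{equation}
More precisely, put \(U_n = t^{-n}(\Bcris^+)^{\varphi=p^n} \subseteq \Be\) for \(n \geq 1\).
Then~\eqref{eq:fundamental} restricts to an exact sequence
\begin{equation} \label{eq:fundamental-n}
	0 \rightarrow \Qp \rightarrow U_n \rightarrow \Fil^{-n}/\Fil^0 \rightarrow 0
\end{equation}
(see~\cite[\S~1]{ColmezFontaine} or~\cite[\S~6.4]{FarguesFontaine}).
Its terms are \(\Qp\)-Banach spaces with a continuous action of \(G_{\Qp}\), and its maps are continuous.
The module \(t^{-n}\Acris^{\varphi=p^n}\) is a Galois-stable lattice in \(U_n\), and the image of \(t^{-n}\Ainf\) is a lattice in \(\Fil^{-n}/\Fil^0\).

\subsection{Algebraic integers in \texorpdfstring{\(\BdR^+\)}{BdR+}}

\begin{proposition} \label{proposition:bounded}
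Suppose that~\eqref{eq:c} holds.
For every \(n \geq 1\), we have in \(\BdR^+\)
\[
	p^{cn(n-1)/2}\,\Oc_L \subseteq \Ainf + \Fil^n.
\]
\end{proposition}
\begin{proof}
Let \(F\) be a finite extension of \(\Qp\) inside \(L\), with \(\pi\) and \(E\) as in~\eqref{eq:monogenic}, and choose \(y \in \Ainf\) with \(\theta(y) = \pi\).
Consider the subring \(S = \Ainf[\pi]\) of \(\BdR^+\) and its ideal \(I = (\xi, y-\pi)\).
Then \(\Oc_F \subseteq S = \Ainf + I\) and \(I \subseteq \Fil^1\).

The element \(E(y)\) of \(\Ainf\) is killed by \(\theta\), so it lies in \(\xi\Ainf\).
By Taylor's formula,
\[
	E(y) \equiv E'(\pi)(y-\pi) \mod I^2.
\]
Since \(E'(\pi)\) divides \(p^c\) in \(\Oc_F\), it follows that \(p^c I \subseteq \xi S + I^2\).
Raising this inclusion of ideals to the power \(k \geq 1\) gives
\[
	p^{ck} I^k \subseteq \xi^k S + I^{k+1} = \xi^k(\Ainf + I) + I^{k+1} \subseteq \Ainf + I^{k+1}.
\]
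Start from \(S = \Ainf + I\) and apply this for \(k = 1,\dots,n-1\).
We obtain \(p^{cn(n-1)/2} S \subseteq \Ainf + I^n \subseteq \Ainf + \Fil^n\), and \(\Oc_L\) is the union of the rings \(\Oc_F\).
\end{proof}

\section{Universal norms and perfectoid fields}
\label{sec:norms}

\subsection{The Bloch--Kato exponential}
\label{subsec:exponential}

Let \(F/K\) be finite.
Following~\cite[\S~3]{BlochKato}, for \(\ast = e,f,g\) the space \(\HH^1_\ast(F,V)\) is the kernel of \(\HH^1(F,V) \rightarrow \HH^1(F,B \otimes_{\Qp} V)\), with \(B = \Be, \Bcris, \BdR\) respectively.
The group \(\HH^1_\ast(F,T)\) is its preimage under
\[
	\alpha_F \colon \HH^1(F,T) \rightarrow \HH^1(F,V) = \Qp \otimes_{\Zp} \HH^1(F,T).
\]
The \(\Zp\)-module \(\HH^1(F,T)\) is finitely generated.

The \emph{tangent space} of \(V\) over \(F\) is the \(F\)-vector space
\[
	t_V(F) = \HH^0(F,(\BdR/\BdR^+) \otimes_{\Qp} V).
\]
It contains \(\DdR(V)/\Fil^0\DdR(V)\), where \(\DdR(V) = \HH^0(K,\BdR \otimes_{\Qp} V)\).
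The \emph{exponential} \(\exp_F\) is the connecting map of the sequence~\eqref{eq:fundamental} tensored with \(V\).
It therefore fits in an exact sequence
\begin{equation} \label{eq:exp}
	\HH^0(F,\Be \otimes_{\Qp} V) \rightarrow t_V(F) \xrightarrow{\exp_F} \HH^1_e(F,V) \rightarrow 0.
\end{equation}

\begin{lemma} \label{lemma:non-zero}
Suppose that \(V\) is de Rham and has a Hodge--Tate weight \(>0\).
\begin{enumerate}
	\item The space \(\HH^1_f(F,V)\) is non-zero.
	\item If \([F:\Qp] > \dim_{\Qp} V\), then \(\HH^1_e(F,V)\) is non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis on the weights says that \(\DdR(V)/\Fil^0\DdR(V) \neq 0\).
The first assertion thus follows from the formula of Bloch and Kato~\cite[Corollary~3.8.4]{BlochKato} for de Rham representations,
\[
	\dim_{\Qp} \HH^1_f(F,V) = [F:\Qp] \dim_K \bigl(\DdR(V)/\Fil^0\DdR(V)\bigr) + \dim_{\Qp} \HH^0(F,V).
\]

For the second, \(t_V(F)\) is a non-zero \(F\)-vector space, so its dimension over \(\Qp\) exceeds \(\dim_{\Qp} V\).
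The first term of~\eqref{eq:exp} is \(D^{\varphi=1}\), where \(D = \HH^0(F,\Bcris \otimes_{\Qp} V)\), and \(\dim_{F_0} D \leq \dim_{\Qp} V\) by~\cite{FontaineIII}.
Vectors of \(D^{\varphi=1}\) which are independent over \(\Qp\) remain so over \(F_0\): a shortest relation, scaled to have one coefficient \(1\), would have all its coefficients fixed by Frobenius.
Hence \(\dim_{\Qp} D^{\varphi=1} \leq \dim_{\Qp} V\), and \(\exp_F \neq 0\).
\end{proof}

\subsection{Universal norms over non-perfectoid fields}

\begin{proof}[Proof of Theorem~\ref{theorem:index}]
By Proposition~\ref{proposition:different}, there is an integer \(c\) satisfying~\eqref{eq:c}.
Let \(z \in \HH^1_e(F,T)\).
Since this module is finitely generated, it suffices to show that \(p^m z\) is in the image of \(\HH^1_{\Iw,e}(K,L,T)\) for some \(m\).

Write \(\alpha_F(z) = \exp_F(d)\) with \(d \in t_V(F)\).
Choose \(n \geq 1\) such that \(d\) lies in \(Y = (\Fil^{-n}/\Fil^0) \otimes_{\Qp} V\), and put \(X = U_n \otimes_{\Qp} V\).
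By~\eqref{eq:fundamental-n}, we have an exact sequence \(0 \rightarrow V \rightarrow X \rightarrow Y \rightarrow 0\) of Banach representations of \(G_K\).
Take a \(G_K\)-stable lattice in \(X\), multiply it by a power of \(p\) so that its intersection with \(V\) lies in \(T\), and add \(T\) to it.
The result is a \(G_K\)-stable lattice \(\Xc\) with \(\Xc \cap V = T\).
Its image \(\Yc\) in \(Y\) is a lattice by the open mapping theorem, and the sequence
\begin{equation} \label{eq:lattices}
	0 \rightarrow T \rightarrow \Xc \rightarrow \Yc \rightarrow 0
\end{equation}
is exact.

For \(F'/K\) finite, let \(\delta_{F'} \colon \HH^0(F',\Yc) \rightarrow \HH^1(F',T)\) be the connecting map of~\eqref{eq:lattices}.
By construction, \(\alpha_{F'} \circ \delta_{F'}\) is the restriction of \(\exp_{F'}\), so \(\delta_{F'}\) takes its values in \(\HH^1_e(F',T)\).
Being connecting maps, the \(\delta_{F'}\) commute with corestriction.
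(This reduces to the case of discrete modules, since~\eqref{eq:lattices} remains exact modulo \(p^k\) and \(\HH^1(F',T) = \varprojlim_k \HH^1(F',T/p^k)\).)

We claim that there is an integer \(N \geq 0\) such that
\begin{equation} \label{eq:denominator}
	p^N \Oc_L \cdot d \subseteq \Yc.
\end{equation}
Let \(\Mc\) be the image of \(t^{-n}\Ainf \otimes_{\Zp} T\) in \(Y\).
It is a lattice, so \(p^r d \in \Mc\) and \(p^s\Mc \subseteq \Yc\) for some \(r,s \geq 0\).
Now \(\Mc\) is stable under multiplication by \(\Ainf\), and \(\Fil^n\) annihilates \(Y\).
Proposition~\ref{proposition:bounded} therefore gives~\eqref{eq:denominator} with \(N = r + s + cn(n-1)/2\).

As \(\Qp\) has only countably many finite extensions, \(L\) is the union of a tower \(F = F_1 \subseteq F_2 \subseteq \cdots\) of finite extensions of \(K\).
Take \(a_i \in \Oc_{F_i}\) as in Corollary~\ref{corollary:traces}.
The element \(p^N a_i d\) is fixed by \(G_{F_i}\) and lies in \(\Yc\) by~\eqref{eq:denominator}, so we may set
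\[
	z_i = \delta_{F_i}(p^N a_i d) \in \HH^1_e(F_i,T).
\]
In degree \(0\), corestriction is the sum over \(G_{F_i}/G_{F_{i+1}}\).
Since \(G_{F_i}\) fixes \(d\), we get
\[
	\cores_{F_{i+1}/F_i}(z_{i+1}) = \delta_{F_i}\bigl(p^N \Tr_{F_{i+1}/F_i}(a_{i+1})\, d\bigr) = z_i.
\]
Thus \((z_i)_i\) is an element of \(\HH^1_{\Iw,e}(K,L,T)\).
Finally, \(\alpha_F(z_1) = \exp_F(p^{N+c}d) = \alpha_F(p^{N+c}z)\).
The kernel of \(\alpha_F\) is torsion, so \(p^{N+c+j}z = p^j z_1\) for \(j\) large.
\end{proof}

\begin{example}
The theorem becomes false if \(e\) is replaced by \(g\).
Take \(T = \Zp(1)\) and let \(L\) be the maximal unramified extension of \(K\).
By Kummer theory, \(\HH^1_g(F,T)\) is the \(p\)-adic completion of \(F^\times\) (see~\cite[Example~3.9]{BlochKato}), and corestriction is the norm.
Universal norms from \(L\) have valuation \(0\), so they have infinite index in \(\HH^1_g(K,T)\).
\end{example}

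\subsection{The characterisation of perfectoid fields}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We suppose that \(\hat{L}\) is not perfectoid and show that \(\HH^1_{\Iw,g}(K,L,T) \neq 0\).

If \(L/K\) is finite, this module is \(\HH^1_g(L,T)\).
It contains \(\HH^1_f(L,T)\), which has positive rank by the first part of Lemma~\ref{lemma:non-zero}.

If \(L/K\) is infinite, choose a finite subextension \(F/K\) with \([F:\Qp] > \dim_{\Qp} V\).
Then \(\HH^1_e(F,T)\) has positive rank by the second part of Lemma~\ref{lemma:non-zero}.
By Theorem~\ref{theorem:index}, the submodule \(\HH^1_{\Iw,e}(K,L,T)\) of \(\HH^1_{\Iw,g}(K,L,T)\) is non-zero.
\end{proof}

Ponsinet also states the theorem in a dual form~\cite[Theorem~4.5.1]{Ponsinet}, which we recover for completeness.
For \(F/K\) finite, let \(\HH^1_e(F,V/T)\) be the image of \(\HH^1_e(F,V)\) in \(\HH^1(F,V/T)\).
Let \(\HH^1_e(L,V/T) \subseteq \HH^1(L,V/T)\) be the direct limit of these groups over the finite subextensions of \(L/K\).

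\begin{corollary}[Ponsinet]
Suppose that \(V\) is de Rham and has at least one Hodge--Tate weight \(\leq 0\).
Then \(\HH^1_e(L,V/T) = \HH^1(L,V/T)\) implies that \(\hat{L}\) is perfectoid.
\end{corollary}
\begin{proof}
Put \(T^\ast(1) = \Hom_{\Zp}(T,\Zp(1))\).
The representation \(V^\ast(1)\) that it spans is de Rham and has a weight \(>0\).
Local Tate duality pairs \(\HH^1(L,V/T)\) perfectly with \(\varprojlim_F \HH^1(F,T^\ast(1))\), and at each finite level \(\HH^1_e(F,V)\) is orthogonal to \(\HH^1_g(F,V^\ast(1))\) by~\cite[Proposition~3.8]{BlochKato}.
So \(\HH^1_{\Iw,g}(K,L,T^\ast(1))\) is orthogonal to \(\HH^1_e(L,V/T)\).
If the latter group is the whole of \(\HH^1(L,V/T)\), the former is zero, and Theorem~\ref{theorem:main} applies to \(V^\ast(1)\).
\end{proof}

\end{document}
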